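# A SHORT PROOF OF THE ENDPOINT BOUNDS FOR SPHERICAL MAXIMAL OPERATORS ON RADIAL FUNCTIONS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $d\ge2$, let $\sigma$ be the uniform probability measure on $S^{d-1}$, and for a set of radii $E\subset(0,\infty)$ put

$$A_tf(x)=\int_{S^{d-1}}f(x-ty)\,d\sigma(y),\qquad \mathcal M_Ef(x)=\sup_{t\in E}|A_tf(x)|.$$

By the theorems of Stein [14] and Bourgain [3], $\mathcal M_E$ is bounded on $L^p$ for every $E$ when $p>p_d:=d/(d-1)$. For smaller $p$ the size of $E$ matters, and Seeger, Wainger and Wright [12] found the critical exponent for each $E$. In [13] they characterized the sets for which

$$\|\mathcal M_Ef\|_{L^{p,q}(\mathbb R^d)}\le C\|f\|_{L^p(\mathbb R^d)}\qquad\text{for all radial }f, \tag{1.1}$$

where $L^{p,q}$ is the Lorentz space. Their result covers $1\le p\le p_d$ and $p\le q\le\infty$, except for $d=p=2$. We give a short proof of the whole characterization.

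To state it, let $I_k=[2^k,2^{k+1}]$ and $E^k=E\cap I_k$. Write $N(F,h)$ for the least number of closed intervals of length $h$ that cover $F$, with $N(\emptyset,h)=0$. Set

$$\beta=(d-1)(p-1),$$

so that $1\le p\le p_d$ corresponds to $0\le\beta\le1$.

**Theorem 1.1** ([13, Theorems 1.1 and 1.2]). *Let $d\ge2$, $1\le p<p_d$ and $p\le q\le\infty$. Then (1.1) is equivalent to*

$$\sup_{j\in\mathbb Z}\big\|\big(2^{-n\beta}N(E^{j+n},2^j)\big)_{n\ge0}\big\|_{\ell^{q/p}}<\infty. \tag{1.2}$$

At $p=p_d$ the conditions involve the numbers $w_{k,n}=2^{-n}N(E^k,2^{k-n})$. Below, $I$ is a bounded interval of the real line and $k,n$ are integers.

**Theorem 1.2** ([13, Theorem 1.3]). *Let $d\ge3$ and $p=p_d<q\le\infty$. Then (1.1) is equivalent to*

$$\sup_{n\ge1}\ \sup_{|I|=n}\ n^{p-1}\big\|(w_{k,n})_{k\in I}\big\|_{\ell^{q/p}}<\infty. \tag{1.3}$$

**Theorem 1.3** ([13, Theorem 1.4]). *Let $d\ge3$ and $p=q=p_d$. Then (1.1) is equivalent to the Carleson condition*

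$$\sup_{|I|\ge1}\frac1{|I|}\sum_{k\in I}\ \sum_{1\le n\le|I|}n^{p-1}w_{k,n}<\infty. \tag{1.4}$$

In [13], condition (1.3) and the case $q=\infty$ of (1.2) are written with a continuous parameter $\delta$ in place of $2^{-n}$. The two forms are equivalent because $N(F,2h)\le N(F,h)\le2N(F,2h)$.

The main contribution to $\mathcal M_Ef$ comes from spheres that pass near the origin. There a sphere may be replaced by a hyperplane, so the contribution at $|x|=r$ is at most a constant times $r^{1-d}\mathcal Rf(|r-t|)$, where $\mathcal Rf$ is the Radon transform. We show, with no reference to $E$ or $q$, that there are intervals $J$ and numbers $c_J$ such that

$$\mathcal Rf\lesssim\sup_Jc_J\chi_J,\qquad\sum_Jc_J^p|J|^{1-\beta}\lesssim\|f\|_p^p.$$

The supremum over $J$ commutes with the supremum over $t$. Moreover, the $p$th power of the $L^{p,q}$ quasinorm is subadditive on suprema. So it remains to treat one interval $J$, and this is just what (1.2) does.

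*Remarks.* (i) We know of no proof of these theorems in full generality other than that of [13]. For $E\subset[1,2]$, radial $L^p\to L^q$ bounds were obtained by Beltran, Roos and Seeger [2] and by Zhao [17]; the latter follows the decompositions of [13].

(ii) In [13] the plane needs a separate argument, with vector-valued Calderón–Zygmund theory and a multiparameter decomposition (Propositions 5.2–5.4 there). Here all dimensions are treated together. We also do without the reformulations of the conditions in Lemmas 2.3–2.5 of [13], the reduction to $|\overline E|=0$, the normability of $L^{p,q}$, and the Stein–N. Weiss summation lemma. Besides basic properties of Lorentz spaces [6], we quote only the Vitali covering lemma, Hardy's inequality, and the Marcinkiewicz and Hardy–Littlewood theorems, all of which are in [15].

(iii) Several ingredients are borrowed. The one-dimensional formula for $A_t$ is Leckband's [7]. From [13] we take the test functions, the dyadic splitting of the kernel at its endpoints followed by interpolation, and the use of a maximal function in the variable $\log s$ when $p=p_d$. Lemma 2.1 is a familiar tool for weighted Lorentz inequalities; see Chung, Hunt and Kurtz [4] and Sawyer [10]. The covering argument in §3 is of the kind used for the approach regions of Nagel and Stein [8], [16]. Lemma 4.1 can be read as a bound for a Choquet integral with respect to Hausdorff content, in the spirit of Adams [1].

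(iv) For nonradial functions, Seeger, Tao and Wright [11] proved endpoint results under a regularity hypothesis on $E$. Without that hypothesis the strong type endpoint problem is listed as open in [5]. According to the recent preprint [18], the weak type $(1,1)$ case of Theorem 1.1 fails for nonradial functions.

Necessity is proved in §2. The part of the sphere away from the origin is handled in §3, for all three theorems at once. The remaining part is estimated in §4 for $p<p_d$ and in §5 for $p=p_d$.

Since $\mathcal M_Ef\le\mathcal M_E|f|$, we consider only nonnegative Borel functions. Radial functions are identified with functions on $(0,\infty)$, and $\|\cdot\|_p$, $\|\cdot\|_{p,q}$ refer to the measure $d\mu=r^{d-1}dr$. Lebesgue measure is denoted by $|\cdot|$, and $\langle f\rangle_Q=|Q|^{-1}\int_Qf(s)\,ds$. An empty supremum is $0$. We put $\alpha=(d-1)/2$. In all three theorems $p<2$, so we can fix $\gamma$ and $\kappa$ with

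$$\beta<\gamma<\kappa p<\alpha p<d-1. \tag{1.5}$$

The constants implied by $\lesssim$ and $\approx$ depend only on the exponents, on $d$, and on the constant in the hypothesis being used.

## 2. Preliminaries

We use the Lorentz quasinorm in the form

$$\|g\|_{p,q}^p=\big\|\lambda^p\mu\{|g|>\lambda\}\big\|_{L^{q/p}((0,\infty),\,d\lambda/\lambda)}.$$

It agrees with the usual one up to a constant factor, and $\|g\|_{p,q}\lesssim\|g\|_p$ for $q\ge p$; see [6, §1.4].

**Lemma 2.1.** *If $q\ge p$, then every countable family of measurable functions $g_\nu\ge0$ satisfies*

$$\big\|\sup_\nu g_\nu\big\|_{p,q}^p\le\sum_\nu\|g_\nu\|_{p,q}^p.$$

**Proof.** Use $\mu\{\sup_\nu g_\nu>\lambda\}\le\sum_\nu\mu\{g_\nu>\lambda\}$ and the triangle inequality in $L^{q/p}$. $\square$

The next lemma is the only computation of a Lorentz quasinorm that we need.

**Lemma 2.2.** *If $q\ge p$ and $U\subset(0,\infty)$ is measurable, then*

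$$\|r^{1-d}\chi_U\|_{p,q}^p\approx\big\|\big(2^{-k\beta}|U\cap I_k|\big)_{k\in\mathbb Z}\big\|_{\ell^{q/p}}.$$

**Proof.** Distribution functions are monotone, so the norm in $\lambda$ is comparable to the $\ell^{q/p}$ norm over the values $\lambda=2^{-l(d-1)}$, $l\in\mathbb Z$. For such $\lambda$,

$$\lambda^p\mu\{r\in U:r^{1-d}>\lambda\}=2^{-l(d-1)p}\sum_{k<l}\mu(U\cap I_k)\approx\sum_{k<l}2^{-(l-k)(d-1)p}\,2^{-k\beta}|U\cap I_k|.$$

The term $k=l-1$ gives the lower bound. Young's convolution inequality gives the upper bound. $\square$

Covering numbers will enter the upper bounds through one observation. If $J$ is an interval with $|J|\le h$, then

$$\big|\{r:\ |r-t|\in J\text{ or }r+t\in J\text{ for some }t\in F\}\big|\le6h\,N(F,h). \tag{2.1}$$

Indeed, each of $F+J$, $F-J$ and $J-F$ is covered by $N(F,h)$ intervals of length $2h$.

We turn to the kernel of $A_t$. Given $r,t>0$, put $a=|r-t|$ and $b=r+t$. The midpoint of $[a,b]$ is $\max(r,t)$. Let $H_a$ and $H_b$ be the halves of $[a,b]$ containing $a$ and $b$ respectively; each has length $\min(r,t)$.

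**Lemma 2.3.** *For radial $f\ge0$,*

$$A_tf(r)\approx(rt)^{-\alpha}\sum_{z\in\{a,b\}}\int_{H_z}f(s)\,|s^2-z^2|^{\alpha-1}s\,ds. \tag{2.2}$$

**Proof.** Slicing the sphere gives

$$A_tf(r)=c_d\int_{-1}^1f\big(\sqrt{r^2+t^2-2rtu}\,\big)(1-u^2)^{\alpha-1}du.$$

Substitute $s^2=r^2+t^2-2rtu$. Then $2rt(1-u)=s^2-a^2$ and $2rt(1+u)=b^2-s^2$, so

$$A_tf(r)=c_d'\,(rt)^{1-2\alpha}\int_a^bf(s)\big[(s^2-a^2)(b^2-s^2)\big]^{\alpha-1}s\,ds. \tag{2.3}$$

On $H_a$ we have $b-s\ge\min(r,t)$ and $b+s\ge\max(r,t)$. Hence $rt\le b^2-s^2\le b^2-a^2=4rt$. In the same way $rt\le s^2-a^2\le4rt$ on $H_b$. $\square$

By (2.3) and Fatou's lemma, $A_tf(r)$ is lower semicontinuous in $t$. Thus $\mathcal M_Ef$ is unchanged when $E$ is replaced by a countable dense subset. In §§3–5 we take $E$ countable, which makes all the suprema there measurable.

**Necessary conditions.** For $0<h\le2^k$ let

$$W(k,h)=\{r\in I_k:\operatorname{dist}(r,E^k)<h/2\}.$$

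A maximal $h/2$-separated subset of $E^k$ has at least $N(E^k,h)$ points. The open intervals of radius $h/4$ about these points are disjoint, and each meets $I_k$ in length at least $h/4$. Therefore

$$|W(k,h)|\ge\tfrac14h\,N(E^k,h). \tag{2.4}$$

If $r\in W(k,h)$, choose $t\in E^k$ with $a=|r-t|<h/2$. Then $[h,2^k]\subset H_a$, and $s^2-a^2\approx s^2$ for $s\ge h$. So (2.2) gives

$$\mathcal M_Ef(r)\gtrsim r^{1-d}\int_h^{2^k}f(s)s^{d-2}ds,\qquad r\in W(k,h). \tag{2.5}$$

Assume (1.1), and take $f=\chi_{(0,2^j]}$, so that $\|f\|_p^p\approx2^{jd}$. By (2.5), $\mathcal M_Ef\gtrsim2^{j(d-1)}r^{1-d}$ on $\bigcup_{k\ge j}W(k,2^{j-1})$. Lemma 2.2 and (2.4) yield

$$2^{j(d-1)p}\big\|\big(2^{-k\beta}2^jN(E^k,2^j)\big)_{k\ge j}\big\|_{\ell^{q/p}}\lesssim2^{jd}.$$

Since $(d-1)p+1=d+\beta$, this is (1.2).

Now let $p=p_d$, so that $\beta=1$. Given $I=[u,v]$ with $|I|\ge1$, take $f(s)=s^{1-d}\chi_{[2^{u-|I|},\,2^v]}(s)$. Then $\|f\|_p^p\approx|I|$, and by (2.5)

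$$\mathcal M_Ef(r)\gtrsim n\,r^{1-d}\qquad\text{for }r\in W(k,2^{k-n}),\ k\in I,\ 1\le n\le|I|. \tag{2.6}$$

If $|I|=n$, then Lemma 2.2 and (2.4) give $n^p\|(w_{k,n})_{k\in I}\|_{\ell^{q/p}}\lesssim n$, which is (1.3).

If $q=p$, use (2.6) with the largest $n$ available at $r$. Since $\sum_{m\le n}m^{p-1}\le n^p$, we obtain

$$\mathcal M_Ef(r)^p\gtrsim r^{-d}\sum_{1\le n\le|I|}n^{p-1}\chi_{W(k,2^{k-n})}(r),\qquad r\in I_k,\ k\in I.$$

Integrating against $\mu$, summing in $k$ and using (2.4) gives (1.4).

## 3. Estimates away from the origin

Call a closed interval $Q$ *$m$-admissible for $(r,t)$* if

$$Q\subset\big[\tfrac13(r+t),\,r+t\big],\qquad|Q|=2^{-m}\min(r,t),$$

and one endpoint of $Q$ is $|r-t|$ or $r+t$. For integers $m\ge0$ define

$$L_mf(r)=\sup\big\{\langle f\rangle_Q:\ Q\text{ is $m$-admissible for }(r,t)\text{ for some }t\in E\big\},$$

and put

$$Lf=\sup_{m\ge0}2^{-m\kappa}L_mf,\qquad Sf(r)=r^{1-d}\sup_{\substack{t\in E\\ r/2<t<2r}}\int_{|r-t|}^{2r}f(s)\big(s^2-(r-t)^2\big)^{\alpha-1}s\,ds.$$

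**Lemma 3.1.** *We have the pointwise bound $\mathcal M_Ef\lesssim\max(Lf,Sf)$.*

**Proof.** Let $\varphi\ge0$ and $\tau>0$. Splitting $(0,\tau)$ dyadically and using $\kappa<\alpha$, we get

$$\tau^{-\alpha}\int_0^\tau\varphi(u)u^{\alpha-1}du\lesssim\sum_{m\ge0}2^{-m\alpha}\langle\varphi\rangle_{[0,2^{-m}\tau]}\lesssim\sup_{m\ge0}2^{-m\kappa}\langle\varphi\rangle_{[0,2^{-m}\tau]}. \tag{3.1}$$

Fix $t\in E$, put $\tau=\min(r,t)$, and consider the term of (2.2) with endpoint $z$. If $z\ge b/3$, then $H_z\subset[b/3,b]$, so $s\approx s+z\approx b$ on $H_z$. As $rt\approx\tau b$, the term is comparable to

$$\tau^{-\alpha}\int_{H_z}f(s)|s-z|^{\alpha-1}ds.$$

By (3.1) this is $\lesssim Lf(r)$.

Otherwise $z=a<b/3$, which means that $r/2<t<2r$. Then $(rt)^{-\alpha}\approx r^{1-d}$ and $H_a\subset[a,2r]$, so the term is $\lesssim Sf(r)$. $\square$

The bound for $L$ needs only the condition

$$N(E^k,2^j)\lesssim2^{(k-j)\beta},\qquad k\ge j. \tag{3.2}$$

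This follows from (1.2), and it holds for every $E$ when $p=p_d$.

**Proposition 3.2.** *Assume (3.2). If $p>1$ or $q=\infty$, then $\|Lf\|_{p,q}\lesssim\|f\|_p$.*

**Proof.** Let $0<h\le\rho$, and choose $j$ with $2^j\le h<2^{j+1}$. One interval of length $h$ covers $(0,2^j]$. Summing (3.2) over the $k$ with $2^j\le2^k\le\rho$, and using $\gamma>\beta\ge0$, we find

$$N(E\cap(0,\rho],h)\lesssim(\rho/h)^\gamma. \tag{3.3}$$

We claim that for $f\in L^1(\mu)$ and $\lambda>0$,

$$\mu\{L_mf>\lambda\}\lesssim2^{m\gamma}\lambda^{-1}\|f\|_1. \tag{3.4}$$

Consider all intervals $Q$ with $\langle f\rangle_Q>\lambda$ that are $m$-admissible for some pair in $(0,\infty)\times E$. Each has $\sup Q\le3\inf Q$, and so

$$\mu(Q)\lesssim\lambda^{-1}\int_Qf\,d\mu. \tag{3.5}$$

In particular their lengths are bounded. The Vitali lemma provides a countable disjoint subfamily $\{Q_i\}$ such that every $Q$ in the family meets some $Q_i$ with $|Q|\le2|Q_i|$. If $L_mf(r)>\lambda$, then some $Q$ in the family is $m$-admissible for a pair $(r,t)$ with $t\in E$, and we assign $r$ to the corresponding $Q_i$.

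Fix $i$, and put $h=|Q_i|$ and $s=\sup Q_i\ge h$. If $r$ is assigned to $Q_i$, then $|r-t|$ or $r+t$ lies in the concentric dilate $5Q_i$, and

$$r+t\le3s,\qquad\min(r,t)\le\rho:=\min(2^{m+1}h,3s).$$

By (2.1) and (3.3), the points $r$ for which $t\le\rho$ lie in a set of $\mu$-measure $\lesssim s^{d-1}h(\rho/h)^\gamma$. Those for which $r\le\rho$ lie in a set of $\mu$-measure

$$\lesssim\rho^{d-1}h(s/h)^\gamma\lesssim s^{d-1}h(\rho/h)^\gamma,$$

because $\rho\le3s$ and $\gamma<d-1$. Both bounds are $\lesssim2^{m\gamma}\mu(Q_i)$. Summing in $i$ and using (3.5) proves (3.4).

It follows that $\|L_mf\|_{p,q}^p\lesssim2^{m\gamma}\|f\|_p^p$. For $(p,q)=(1,\infty)$ this is (3.4). For $p>1$ it follows by Marcinkiewicz interpolation with $\|L_mf\|_\infty\le\|f\|_\infty$. Finally, by Lemma 2.1 and (1.5),

$$\|Lf\|_{p,q}^p\lesssim\sum_{m\ge0}2^{-m(\kappa p-\gamma)}\|f\|_p^p\lesssim\|f\|_p^p.\qquad\square$$

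## 4. Estimates near the origin

In this section $p<p_d$, that is, $\beta<1$. Define

$$\mathcal Rf(a)=\int_a^\infty f(s)(s^2-a^2)^{\alpha-1}s\,ds,\qquad a\ge0.$$

Up to a constant, this is the integral of $f$ over a hyperplane at distance $a$ from the origin.

**Lemma 4.1.** *For $0\le f\in L^p(\mu)$ there are countably many bounded intervals $J_\nu$ of positive length, and numbers $c_\nu\ge0$, such that*

$$\mathcal Rf\lesssim\sup_\nu c_\nu\chi_{J_\nu}\ \text{ everywhere on }[0,\infty),\qquad\sum_\nu c_\nu^p|J_\nu|^{1-\beta}\lesssim\|f\|_p^p.$$

**Proof.** Split the integral at $s=2a$. It suffices to find a family for each part.

The part $s\ge2a$ is comparable to $F(2a)$, where $F(x)=\int_x^\infty f(s)s^{d-2}ds$. Since $F$ is nonincreasing,

$$F(2a)\le\sup_{j\in\mathbb Z}F(2^j)\chi_{[0,2^j]}(a).$$

At $a=0$ this holds by monotone convergence. Hardy's inequality says that for $g\ge0$, $p\ge1$ and $\beta<1$,

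$$\int_0^\infty\Big(\int_x^\infty g(s)\,ds\Big)^px^{-\beta}dx\le\Big(\frac p{1-\beta}\Big)^p\int_0^\infty\big(sg(s)\big)^ps^{-\beta}ds.$$

As $(d-1)p-\beta=d-1$, it gives the required bound

$$\sum_jF(2^j)^p2^{j(1-\beta)}\lesssim\int_0^\infty F(x)^px^{-\beta}dx\lesssim\|f\|_p^p.$$

For the part $a<s<2a$, put $\theta_m=1+2^{-m}$. By (3.1) this part is

$$\approx a^\alpha\int_0^af(a+u)u^{\alpha-1}du\lesssim\sup_{m\ge0}2^{-m\kappa}a^{d-1}\langle f\rangle_{[a,\theta_ma]}.$$

For $m\ge0$ and $i\in\mathbb Z$ let

$$J_{m,i}=[\theta_m^i,\theta_m^{i+2}],\qquad c_{m,i}=2^{-m\kappa}\theta_m^{i(d-1)}\langle f\rangle_{J_{m,i}}.$$

Then $|J_{m,i}|\approx2^{-m}\theta_m^i$, and each $[a,\theta_ma]$ lies in some $J_{m,i}$ of comparable length. So this part is $\lesssim\sup_{m,i}c_{m,i}\chi_{J_{m,i}}(a)$. By Hölder's inequality,

$$c_{m,i}^p|J_{m,i}|^{1-\beta}\le2^{-m\kappa p}\theta_m^{i(d-1)p}|J_{m,i}|^{-\beta}\int_{J_{m,i}}f^p\,ds\lesssim2^{-m(\kappa p-\beta)}\int_{J_{m,i}}f^p\,d\mu.$$

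For fixed $m$ the intervals $J_{m,i}$ have bounded overlap, and $\kappa p>\beta$. We can therefore sum in $i$ and then in $m$. $\square$

For an interval $J$ let

$$V(J)=\{r>0:\ |r-t|\in J\text{ for some }t\in E\text{ with }r/2<t<2r\}.$$

If $r\in I_k$, such a $t$ belongs to $E^{k-1}\cup E^k\cup E^{k+1}$. Hence, by (2.1),

$$|V(J)\cap I_k|\le6h\sum_{|i-k|\le1}N(E^i,h)\qquad\text{whenever }|J|\le h. \tag{4.1}$$

**Lemma 4.2.** *If (1.2) holds, then $\|r^{1-d}\chi_{V(J)}\|_{p,q}^p\lesssim|J|^{1-\beta}$ for every interval with $0<|J|<\infty$.*

**Proof.** Choose $j$ with $2^{j-1}<|J|\le2^j$. Using the trivial bound for $k\le j$ and (4.1) for $k>j$, we get

$$2^{-k\beta}|V(J)\cap I_k|\lesssim\begin{cases}2^{k(1-\beta)},&k\le j,\\[2pt]2^{j(1-\beta)}\sum_{|i-k|\le1}2^{-(i-j)\beta}N(E^i,2^j),&k>j.\end{cases}$$

By $\beta<1$ and (1.2), the $\ell^{q/p}$ norm of this sequence is $\lesssim2^{j(1-\beta)}$. Now apply Lemma 2.2. $\square$

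**Proof of Theorem 1.1.** Assume (1.2). By Lemma 4.1,

$$Sf(r)\le r^{1-d}\sup_{\substack{t\in E\\ r/2<t<2r}}\mathcal Rf(|r-t|)\lesssim\sup_\nu c_\nu\,r^{1-d}\chi_{V(J_\nu)}(r).$$

Lemmas 2.1 and 4.2 then give

$$\|Sf\|_{p,q}^p\lesssim\sum_\nu c_\nu^p|J_\nu|^{1-\beta}\lesssim\|f\|_p^p.$$

Together with Lemma 3.1 and Proposition 3.2, this proves (1.1) unless $p=1$ and $q<\infty$.

In that case (1.2) reads $\sup_j\sum_{k\ge j}N(E^k,2^j)^q<\infty$. Letting $j\to-\infty$ shows that $E$ is finite. Then $\mathcal M_Ef\le\sum_{t\in E}A_tf$, so $\mathcal M_E$ is bounded on $L^1$ and (1.1) follows. $\square$

## 5. Estimates near the origin, cont.

Now let $d\ge3$ and $p=p_d$, so that $\beta=1$. Write $\mathbb D=\{1,2,4,\dots\}$. The two hypotheses have a common consequence, which is all that we use.

**Lemma 5.1.** *Assume (1.3) if $q>p$, and (1.4) if $q=p$. Then for every interval $I$ with $|I|\ge1$,*

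$$\sum_{n\in\mathbb D,\ n\le|I|}n^p\big\|(w_{k,n})_{k\in I}\big\|_{\ell^{q/p}}\lesssim|I|.$$

**Proof.** If $q>p$, cover $I$ by at most $2|I|/n$ intervals of length $n$. By (1.3) the term with index $n$ is

$$\lesssim n(|I|/n)^{p/q}=|I|\,(n/|I|)^{1-p/q},$$

and these bounds sum geometrically.

If $q=p$, note that $w_{k,n}$ is nonincreasing in $n$, because $N(F,h)\le2N(F,2h)$. Hence $n^pw_{k,n}\lesssim\sum_{n/2<m\le n}m^{p-1}w_{k,m}$. Sum over $k$ and $n$ and use (1.4). $\square$

**Proof of Theorems 1.2 and 1.3.** By Lemma 3.1 and Proposition 3.2 it remains to estimate $Sf$. We sort averages by size, as in Sawyer's two-weight theorem [9] and in [13, §4].

Put $g(x)=2^{x(d-1)}f(2^x)$. Since $(d-1)p=d$, we have $\|g\|_{L^p(\mathbb R)}\approx\|f\|_p$. For $n\in\mathbb D$ let

$$V_n=\{r>0:\ |r-t|\le2^{1-n}r\text{ for some }t\in E\text{ with }r/2<t<2r\}.$$

Applying (4.1) with $J=[0,2^{k+2-n}]$ gives

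$$2^{-k}|V_n\cap I_k|\lesssim w_{k-1,n}+w_{k,n}+w_{k+1,n}. \tag{5.1}$$

Let $P_n(r)$ be the open interval of length $2n$ with right endpoint $1+\log_2r$. It contains $\log_2r$. We claim that

$$Sf(r)\lesssim\sup_{n\in\mathbb D}\ n\,\langle g\rangle_{P_n(r)}\,r^{1-d}\chi_{V_n}(r). \tag{5.2}$$

Indeed, $\alpha\ge1$ because $d\ge3$, so the integral in the definition of $Sf$ is at most $\int_{|r-t|}^{2r}f(s)s^{d-2}ds$. If $t\ne r$, then $0<|r-t|<r$, and there is a largest $n\in\mathbb D$ with $|r-t|\le2^{1-n}r$. For this $n$ we have $r\in V_n$ and $|r-t|>2^{1-2n}r$. The substitution $s=2^x$ then bounds the integral by $\int_{P_n(r)}g$. If $t=r$, then $r$ lies in every $V_n$, and we let $n\to\infty$. This proves (5.2).

For $l\in\mathbb Z$ let $\Omega_l$ be the union of all bounded open intervals on which the mean of $g$ exceeds $2^l$, and let $\mathcal Q_l$ be the set of its components. Since $p>1$, the Hardy–Littlewood maximal theorem gives

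$$\sum_l2^{lp}\sum_{Q\in\mathcal Q_l}|Q|=\sum_l2^{lp}|\Omega_l|\lesssim\|f\|_p^p. \tag{5.3}$$

If $2^l<\langle g\rangle_{P_n(r)}\le2^{l+1}$, then $P_n(r)$ lies in some $Q\in\mathcal Q_l$, so $\log_2r\in Q$ and $2n\le|Q|$. Writing $V_{n,Q}=\{r\in V_n:\log_2r\in Q\}$, we deduce from (5.2) that

$$Sf(r)\lesssim\sup_l\ \sup_{Q\in\mathcal Q_l}\ \sup_{n\in\mathbb D,\ 2n\le|Q|}2^ln\,r^{1-d}\chi_{V_{n,Q}}(r).$$

Only components with $|Q|\ge2$ occur here. Hence, if $V_{n,Q}$ meets $I_k$, the integers $k-1,k,k+1$ lie in $3Q$. By Lemma 2.2 and (5.1),

$$\|r^{1-d}\chi_{V_{n,Q}}\|_{p,q}^p\lesssim\big\|(w_{k,n})_{k\in3Q}\big\|_{\ell^{q/p}}.$$

Applying Lemma 2.1, Lemma 5.1 and (5.3) in turn, we conclude that

$$\|Sf\|_{p,q}^p\lesssim\sum_l2^{lp}\sum_{Q\in\mathcal Q_l}\ \sum_{n\in\mathbb D,\ 2n\le|Q|}n^p\big\|(w_{k,n})_{k\in3Q}\big\|_{\ell^{q/p}}\lesssim\sum_l2^{lp}\sum_{Q\in\mathcal Q_l}|Q|\lesssim\|f\|_p^p.\qquad\square$$
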